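# Choice-free hyperspace duality beyond de Vries algebras, and its exact limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massas proved in ZF that de Vries algebras, equivalently compact regular frames, are dual to a category of topological spaces. We remove both compactness and regularity. The duality extends in ZF to every frame whose elements are separated by Scott-open filters, and the dual spaces have a purely topological axiomatization. We also dualize modal de Vries algebras, answering a question of Massas. Finally, we show that the duality covers all locally compact frames if and only if Dependent Multiple Choice holds. The same construction shows that the Hofmann–Lawson representation theorem is equivalent to the Boolean Prime Ideal Theorem together with Dependent Choice.

## 1. Introduction

We work in ZF. BPI denotes the Boolean Prime Ideal Theorem and DC denotes Dependent Choice.

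### Previous results

Bezhanishvili and Holliday [BH] gave a choice-free topological duality for Boolean algebras. Massas [M] extended it to a dual equivalence $\Lambda$ between de Vries algebras and his *dV-spaces*, whose morphisms are the continuous weakly dense maps. De Vries algebras are equivalent in ZF to compact regular frames, through the round ideal functor $\mathfrak R$ [B]. Thus [M] covers exactly the compact regular frames. It leaves open how dV-spaces relate to the modal de Vries algebras of [BBH].

Two other lines of work are closest to ours.

* De Vries duality has been extended to closed relations [ABC], and there is a corresponding duality for compact ordered spaces [KMJ]. These dualities concern compact spaces, and their spatial side depends on BPI.
* Erné [E1] and Marquès [Mq] give choice-free forms of Lawson's order-theoretic duality [La]. These need no regularity, but apply only to *continuous* posets. The use of DC is replaced by a hypothesis, which for continuous lattices reads:

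  **(δ)** If $c\ll a$, then $a\in F\subseteq{\uparrow}c$ for some Scott-open filter $F$.

### New results

For a frame $L$, let $Q(L)$ be the set of proper Scott-open filters of $L$, with basic open sets $\widehat a=\{F:a\in F\}$. For a homomorphism $h$, put $Q(h)(F)=h^{-1}[F]$. The frame $L$ is *prespatial* (see [Su]) if $a\nleq b$ implies $\widehat a\nsubseteq\widehat b$.

In ZF, prespatial frames include all spatial, algebraic, stably locally compact, locally compact regular, and compact subfit frames (Lemma 2.1). Under BPI they are exactly the spatial frames. In that case $Q(\Omega Z)$, for $Z$ sober, is the Smyth hyperspace of nonempty compact saturated subsets of $Z$.

**Definition.** Let $X$ be a space, with frame of opens $\Omega X$. A *compact filter* on $X$ is a proper Scott-open filter of $\Omega X$. It *converges* to $x$ if it contains every open neighbourhood of $x$. An open set $U$ is *complete* if every compact filter containing $U$ converges to a point of $U$. Let $C(X)$ be the poset of complete open sets.

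A *Smyth space* is a sober space $X$ such that:

* **(S1)** $C(X)$ is a base;
* **(S2)** every open $U$ lies in a least complete open set $jU$, and $j(U\cap V)=jU\cap jV$.

A *Smyth map* is a continuous map $f$ with $f^{-1}[jV]=j(f^{-1}[V])$ for all open $V$.

Write $U^\top=U\cup\{\top\}$, where $\top$ is a new point. Give $X^\top$ the topology consisting of $\emptyset$ and the sets $U^\top$ with $U$ open. A *Smyth relation* from $X$ to $Y$ is a map $X^\top\to Y^\top$ under which each $V^\top$ with $V\in C(Y)$ has preimage $U^\top$ for some $U\in C(X)$.

**Theorem A.** *The functors $Q$ and $C$ form a dual equivalence between prespatial frames with all frame homomorphisms and Smyth spaces with Smyth maps. It extends to a dual equivalence between prespatial frames with preframe homomorphisms and Smyth spaces with Smyth relations.*

Theorem A assumes no form of local compactness, and it cannot be obtained from the order on $Q(L)$ alone. For example, in ZFC the Arens–Fort space and the discrete space $\mathbb N$ are non-homeomorphic countable Hausdorff spaces in which all compact sets are finite. Their frames therefore have isomorphic posets $Q(L)$.

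To compare with [M], let $\le$ be the specialization order and put ${\sim}U=X\setminus{\downarrow}U$. A set $U$ is *order-regular* if $U={\sim\sim}U$. A monotone map $f$ is *weakly dense* if $f(x)\le y$ implies $y\le f(x')$ for some $x'\ge x$. It is a *p-morphism* if one can always take $y=f(x')$.

**Theorem B.** *Let $L,M$ be regular prespatial frames, not necessarily compact.*

1. *The complete open sets of $Q(L)$ are its order-regular open sets.*
2. *A continuous map $Q(M)\to Q(L)$ is a Smyth map iff it is weakly dense, iff it is a p-morphism.*
3. *The dV-spaces form the full subcategory of Smyth spaces $X$ with $C(X)$ compact regular, and $\Lambda\cong Q\circ\mathfrak R$.*

So the main theorem of [M] is the compact regular case of Theorem A. The next result answers the question left open there.

**Theorem C.** *Modal de Vries algebras are dually equivalent to pairs $(X,r)$, where $X$ is a dV-space and $r:X^\top\to X^\top$ is continuous and preserves all infima. The morphisms are the continuous weakly dense maps that commute with $r$ once extended by $\top\mapsto\top$.*

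We then determine how far the method reaches. Proposition 6.1 shows that no functorial representation by filters extends Theorem A to any further frame. The remaining question is whether all continuous (that is, locally compact) frames are prespatial. DMC denotes Blass's axiom of Dependent Multiple Choice [Bl], recalled in Section 6.

**Theorem D.**

1. *The following are equivalent:*
   * (a) *DMC;*
   * (b) *every continuous lattice satisfies (δ);*
   * (c) *every continuous frame is prespatial;*
   * (d) *a homomorphism $h$ of continuous frames is an isomorphism whenever $Q(h)$ is a homeomorphism;*
   * (e) *$Q(L)\neq\emptyset$ for every nontrivial supercontinuous frame $L$.*
2. *Every supercontinuous frame is spatial iff DC holds.*
3. *Every continuous frame is spatial iff both BPI and DC hold. These statements are also equivalent to the Hofmann–Lawson theorem [HL] that every continuous frame is the frame of opens of a locally compact sober space.*

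The sufficiency of DC for (b) and in part 2, and of BPI + DC in part 3, is classical. To my knowledge, the reversals in Theorem D and Theorems A–C, beyond the cases credited above, are new.

## 2. Preliminaries

Directed sets are nonempty. A *preframe homomorphism* preserves finite meets and directed joins. A filter $F$ is *Scott-open* if it meets every directed set whose join it contains. It is *completely prime* if it meets every set whose join it contains. A frame is *spatial* if completely prime filters separate its elements. A space $X$ is *sober* if each completely prime filter of $\Omega X$ is the open neighbourhood filter of a unique point.

Write $c\ll a$ if every directed set with join $\ge a$ has a member $\ge c$. Write $c\lll a$ if this holds for arbitrary sets. A complete lattice is *continuous* if always $a=\bigvee\{c:c\ll a\}$. It is *supercontinuous* if always $a=\bigvee\{c:c\lll a\}$; this is the choice-free form of complete distributivity.

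In a continuous lattice $\ll$ interpolates, because $a$ is the directed join of $\{z:\exists y\ (z\ll y\ll a)\}$. The same argument, without directedness, shows that $\lll$ interpolates in a supercontinuous lattice.

Write $b\prec a$ if $\neg b\vee a=1$. A frame is *regular* if each $a$ is the join of the directed set $\{b:b\prec a\}$.

The map $a\mapsto\widehat a$ preserves $0$, finite meets and directed joins. The specialization order of $Q(L)$ is inclusion. We identify $Q(L)^\top$ with the set of all Scott-open filters, taking $\top=L$.

For a Scott-open filter $F$ and $c,k\in L$, put
$$F/c=\{x:x\vee c\in F\},\qquad k^\sharp=\{x:x\vee k=1\}.$$
Then $F/c$ is a Scott-open filter containing $F$. If $c\notin F$, then $c\notin F/c$, so $F/c$ is proper. If $L$ is compact, $k^\sharp$ is a Scott-open filter.

The following standard observations indicate the scope of Theorem A.

**Lemma 2.1.** *The following frames are prespatial: spatial frames; algebraic frames; compact subfit frames; continuous frames in which $c\ll x$ and $c\ll y$ imply $c\ll x\wedge y$; and continuous regular frames.*

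*Proof.* Let $a\nleq b$. In the spatial case, use that completely prime filters are Scott-open. In the algebraic case, take ${\uparrow}k$ for a compact $k\le a$ with $k\nleq b$. Subfitness means that there is $k$ with $a\vee k=1\ne b\vee k$; take $k^\sharp$. In the fourth case, choose $c\ll a$ with $c\nleq b$. Then $\{x:c\ll x\}$ is a filter, and it is Scott-open by interpolation.

The last case reduces to the fourth. If $c\ll x,y$, regularity gives $c\prec x\wedge y$. If $D$ is directed and $x\wedge y\le\bigvee D$, then $\neg c\vee\bigvee D=1$. Since $c\ll1$, we get $c\le\neg c\vee d$, and hence $c\le d$, for some $d\in D$. ∎

We use the following published results. They are needed only for Theorems B(3), C and D(3).

* **(F1)** In ZF, $\mathfrak R$ is an equivalence from de Vries algebras to compact regular frames [B]. Here $\mathfrak R(V)$ is the frame of ideals $J$ such that each $a\in J$ has some $b\in J$ with $a\prec b$. Joins are joins of ideals, and $\mathfrak R(h)(J)={\downarrow}h[J]$.
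* **(F2)** In ZF, the dV-spaces are exactly the spaces homeomorphic to some $\Lambda(V)$ [M, §4]. The points of $\Lambda(V)$ are the proper concordant filters: proper filters $F$ such that each $a\in F$ has some $b\in F$ with $b\prec a$. The basic open sets are $\{F:a\in F\}$. On morphisms, $\Lambda(h)(F)=\{a:\exists b\prec a,\ h(b)\in F\}$.
* **(F3)** In ZF, the categories of modal de Vries algebras and of modal compact regular frames are equivalent [BBH].
* **(F4)** Under BPI, every Scott-open filter of a frame is an intersection of completely prime filters [BE, E2].

## 3. Proof of Theorem A

Assigning to a filter its greatest limit is an idea from the theory of filter monads [D, Es]. Sobriety of the classical Smyth hyperspace of a sober space is due to Schalk [Sc].

**Lemma 3.1.** *Let $L$ be prespatial. For open $U\subseteq Q(L)$, put $p(U)=\bigvee\{a:\widehat a\subseteq U\}$. Then*
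$$p\Big(\bigcup_{a\in A}\widehat a\Big)=\bigvee A\qquad(A\subseteq L),\tag{1}$$
*and $p:\Omega Q(L)\to L$ is a frame homomorphism.*

*Proof.* The inequality $\ge$ is clear. Put $c=\bigvee A$, and suppose that $\widehat b\subseteq\bigcup_{a\in A}\widehat a$ but $b\nleq c$. Take $F\in Q(L)$ with $b\in F$ and $c\notin F$. Then $F/c\in\widehat b$. But $F/c$ omits $c$, and hence every $a\in A$, a contradiction. This proves (1).

Each open $U$ is the union of the sets $\widehat a\subseteq U$. So (1) shows that $p$ preserves all joins. Together with the frame distributive law, it shows that $p$ preserves finite meets. ∎

**Proposition 3.2.** *If $L$ is prespatial, then $Q(L)$ is a Smyth space, $a\mapsto\widehat a$ is an isomorphism $L\to C(Q(L))$, and $jU=\widehat{p(U)}$.*

*Proof.* For a compact filter $\Phi$ on $Q(L)$, put
$$\mu\Phi=\{a:\widehat a\in\Phi\}.$$
Since $a\mapsto\widehat a$ preserves $0$, finite meets and directed joins, $\mu\Phi\in Q(L)$. Moreover, $\Phi$ converges to $G$ iff $G\subseteq\mu\Phi$.

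If $\widehat a\in\Phi$, then $\mu\Phi$ is a limit of $\Phi$ lying in $\widehat a$. So $\widehat a$ is complete.

Conversely, let $U$ be complete. Certainly $U\subseteq\widehat{p(U)}$. Let $F\in\widehat{p(U)}$. By Lemma 3.1, $\Phi=p^{-1}[F]$ is a compact filter containing $U$, and $\mu\Phi=F$. By completeness, some $G\subseteq F$ lies in $U$. Open sets are upsets, so $F\in U$. Hence $U=\widehat{p(U)}$.

Thus the complete open sets are exactly the sets $\widehat a$. This gives the isomorphism and (S1). By (1), an open $U$ satisfies $U\subseteq\widehat a$ iff $p(U)\le a$. So $jU=\widehat{p(U)}$, and (S2) follows from Lemma 3.1.

Finally, $Q(L)$ is $T_0$. A completely prime filter $\Phi$ of $\Omega Q(L)$ is a compact filter, so it contains all open neighbourhoods of $\mu\Phi$. Conversely, any $U\in\Phi$ includes some $\widehat a\in\Phi$, so $\mu\Phi\in U$. Thus $Q(L)$ is sober. ∎

**Proposition 3.3.** *If $X$ is a Smyth space, then $C(X)$ is a prespatial frame, and*
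$$\varepsilon(x)=\{U\in C(X):x\in U\}$$
*defines a homeomorphism $X\to Q(C(X))$.*

*Proof.* By (S2), $j$ is a nucleus. So $C(X)$ is a frame whose finite meets are intersections, and $j:\Omega X\to C(X)$ is a frame homomorphism.

The empty set is vacuously complete. A directed union of complete open sets is complete, because a compact filter containing the union contains one of its terms. Hence each $\varepsilon(x)$ is a proper Scott-open filter. These filters separate the elements of $C(X)$, so $C(X)$ is prespatial. Since $\varepsilon^{-1}[\widehat U]=U$, (S1) and the $T_0$ axiom show that $\varepsilon$ is an embedding.

For surjectivity, let $F\in Q(C(X))$. Let $\Psi$ be the filter of open sets that include a member of $F$. We claim that $\Psi$ is completely prime.

Suppose $U\in F$ and $U\subseteq\bigcup_iV_i$ with each $V_i$ open. The compact filter $j^{-1}[F]$ contains the complete set $U$, so it converges to some $x\in U$. By (S1), there are $i$ and $W\in C(X)$ with $x\in W\subseteq V_i$. Convergence gives $W=jW\in F$. So $V_i\in\Psi$, proving the claim.

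By sobriety, $\Psi$ is the open neighbourhood filter of a point $y$. Then $\varepsilon(y)=\Psi\cap C(X)=F$. ∎

*Proof of Theorem A.* Smyth maps are closed under composition and include all homeomorphisms between Smyth spaces.

Let $f:X\to Y$ be a Smyth map. Then $f^{-1}$ maps $C(Y)$ into $C(X)$ and preserves finite intersections. Also
$$f^{-1}\Big[j\bigcup_i V_i\Big]=j\bigcup_i f^{-1}[V_i].$$
So $f^{-1}$ restricts to a frame homomorphism $C(f)$.

Let $h:L\to M$ be a homomorphism of prespatial frames. Then
$$Q(h)^{-1}[\widehat a]=\widehat{h(a)},\tag{2}$$
so $Q(h)$ is continuous. For $V=\bigcup_{a\in A}\widehat a$, equations (1) and (2) give
$$Q(h)^{-1}[jV]=\widehat{h(\textstyle\bigvee A)}=\widehat{\textstyle\bigvee h[A]}=j\big(Q(h)^{-1}[V]\big).$$
Thus $Q(h)$ is a Smyth map.

Both assignments are functorial. The isomorphisms of Proposition 3.2 are natural by (2). Those of Proposition 3.3 are natural because $\varepsilon(f(x))=C(f)^{-1}[\varepsilon(x)]$. This proves the first duality.

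A preframe homomorphism $g:L\to M$ gives a map $r:Q(M)^\top\to Q(L)^\top$ by $r(F)=g^{-1}[F]$. The preimage of $\widehat a^{\,\top}$ is $\widehat{g(a)}^{\top}$, so $r$ is a Smyth relation.

Conversely, let $r$ be a Smyth relation. For each $a\in L$, Proposition 3.2 gives a unique $g(a)\in M$ such that
$$g(a)\in F\iff a\in r(F)\qquad\text{for all }F\in Q(M)^\top.$$
Each $r(F)$ is a Scott-open filter, and the filters $F$ separate the elements of $M$. Therefore $g$ preserves finite meets and directed joins. The two constructions are mutually inverse and respect composition. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $G$ be a Scott-open filter of a regular frame, and put $c_G=\bigvee\{\neg b:b\in G\}$. Then*
$$a\in G\iff a\vee c_G=1\iff a\vee c_G\in G.$$

*Proof.* If $a\in G$, then some $b\prec a$ lies in $G$, so $a\vee c_G=1\in G$. Suppose $a\vee c_G\in G$. The join defining $c_G$ is directed, so $a\vee\neg b\in G$ for some $b\in G$. Then $a\ge(a\vee\neg b)\wedge b\in G$. ∎

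*Proof of B(1).* Let $U=\bigcup_{b\in A}\widehat b$ and $a=\bigvee A$, so that $jU=\widehat a$. We show that
$$jU={\sim\sim}U.\tag{3}$$

Let $G\in\widehat a$. Take a finite $B\subseteq A$ of least size with $\bigvee B\in G$. It is nonempty because $G$ is proper. Choose $b\in B$ and put $c=\bigvee(B\setminus\{b\})$, so $c\notin G$. Then $G\subseteq G/c\in\widehat b\subseteq U$. So the upset $\widehat a$ is contained in ${\downarrow}U$, and hence in ${\sim\sim}U$.

Now let $F\notin\widehat a$, so that $F\subseteq F/a\in Q(L)$. Suppose $F/a\subseteq G\in U$. Then $a\in G$, so some $b\prec a$ lies in $G$. But $\neg b\vee a=1$ gives $\neg b\in F/a\subseteq G$, contradicting properness. Thus $F/a\in{\sim}U$, so $F\notin{\sim\sim}U$. ∎

*Proof of B(2).* By Theorem A, a Smyth map has the form $Q(h)$. Suppose $F\in Q(M)$ and $h^{-1}[F]\subseteq G\in Q(L)$. Put $F'=F/h(c_G)\supseteq F$. By Lemma 4.1,
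$$h(a)\in F'\iff a\vee c_G\in h^{-1}[F]\iff a\in G.$$
So $F'$ is proper and $Q(h)(F')=G$. Hence Smyth maps are p-morphisms, and p-morphisms are weakly dense.

If $f$ is continuous and weakly dense, then $f^{-1}[{\downarrow}V]={\downarrow}f^{-1}[V]$ for every upset $V$. So $f^{-1}$ commutes with $\sim$ on upsets, and $f$ is a Smyth map by (3). ∎

The next lemma is the familiar correspondence between closed sets and compact sets.

**Lemma 4.2.** *Let $L$ be compact regular. Then $k\mapsto k^\sharp$ is an order isomorphism $L\to Q(L)^\top$. It sends finite meets to intersections and directed joins to unions. It is a homeomorphism when $L$ has the Scott topology.*

*Proof.* The map is onto by Lemma 4.1. The preservation properties follow from distributivity and compactness. Suppose $k^\sharp\subseteq l^\sharp$ and $c\prec k$. Then $\neg c\vee l=1$, so $c\le l$. By regularity, $k\le l$.

The preimage of the basic open set $\widehat a^{\,\top}$ is the Scott-open set $a^\sharp$. These sets form a base of the Scott topology. Indeed, if $k$ lies in a Scott-open set $O$, then some $c\prec k$ lies in $O$, and $k\in(\neg c)^\sharp\subseteq{\uparrow}c\subseteq O$. ∎

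*Proof of B(3).* Let $V$ be a de Vries algebra. The map $F\mapsto I_F=\{\neg a:a\in F\}$ is a bijection from $\Lambda(V)$ onto the proper round ideals. A round ideal $J$ satisfies $J\vee I_F=V$ iff $J\cap F\ne\emptyset$. By Lemma 4.2,
$$\theta(F)=I_F^\sharp=\{J:J\cap F\neq\emptyset\}$$
defines a bijection $\Lambda(V)\to Q(\mathfrak R V)$.

We have $\theta^{-1}[\widehat J]=\bigcup_{a\in J}\{F:a\in F\}$. For $J=\{b:b\prec a\}$, this set is $\{F:a\in F\}$. So $\theta$ is a homeomorphism.

For a de Vries morphism $h$, both $Q(\mathfrak Rh)(\theta F)$ and $\theta(\Lambda(h)F)$ equal $\{J:\exists b\in J,\ h(b)\in F\}$. For the second, use roundness of $J$. So $\theta$ is natural. The remaining assertion follows from (F1), (F2), Theorem A and B(2). ∎

## 5. Proof of Theorem C

A *modal compact regular frame* [BBH] is a compact regular frame with a preframe endomorphism $\Box$ and a join-preserving map $\Diamond$ satisfying
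$$\Box(a\vee b)\le\Box a\vee\Diamond b,\qquad \Box a\wedge\Diamond b\le\Diamond(a\wedge b).\tag{4}$$
Morphisms are frame homomorphisms commuting with both operators. By (F3), it suffices to dualize this category.

Let $g:L\to M$ be a preframe homomorphism of compact regular frames. By Lemma 4.2, the equation $g^{-1}[k^\sharp]=(g^\dagger k)^\sharp$ defines a preframe homomorphism $g^\dagger:M\to L$. Explicitly,
$$g(a)\vee k=1\iff a\vee g^\dagger(k)=1.\tag{5}$$
It follows that $g^{\dagger\dagger}=g$ and $(g'g)^\dagger=g^\dagger g'^\dagger$. This is the point-free converse of a closed relation; compare [JKM].

**Lemma 5.1.** *Let $\Box:L\to M$ be a preframe homomorphism of compact regular frames, and let $r=\Box^\dagger$. A map $\Diamond:L\to M$ preserves joins and satisfies (4) iff it is left adjoint to $r$.*

*Proof.* Assume that $\Diamond$ preserves joins and satisfies (4).

Suppose $\Diamond b\le k$. If $a\vee b=1$, then $1=\Box(a\vee b)\le\Box a\vee k$, so $a\vee r(k)=1$ by (5). Thus $b^\sharp\subseteq r(k)^\sharp$, and $b\le r(k)$.

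Suppose instead that $b\le r(k)$, and let $c\prec b$. Then $\neg c\vee r(k)=1$, so $\Box\neg c\vee k=1$. Also $\Box\neg c\wedge\Diamond c\le\Diamond0=0$. Hence $\Diamond c\le k$. Taking the join over $c$ gives $\Diamond b\le k$.

Conversely, assume that $\Diamond$ is left adjoint to $r$. Then $\Diamond$ preserves joins and $b\le r(\Diamond b)$. For every $k$,
$$\Box(a\vee b)\vee k=1\ \Rightarrow\ a\vee b\vee r(k)=1\ \Rightarrow\ a\vee r(\Diamond b\vee k)=1\ \Rightarrow\ \Box a\vee\Diamond b\vee k=1.$$
Lemma 4.2 now gives the first inequality of (4).

For the second, let $c\prec\Box a$. By (5), $a\vee r(\neg c)=1$. Hence
$$b\le(a\wedge b)\vee r(\neg c)\le r\big(\Diamond(a\wedge b)\vee\neg c\big).$$
So $\Diamond b\le\Diamond(a\wedge b)\vee\neg c$, and therefore $c\wedge\Diamond b\le\Diamond(a\wedge b)$. Take the join over $c$. ∎

*Proof of Theorem C.* By Lemma 5.1, $(\Box,\Diamond)\mapsto r=\Box^\dagger$ is a bijection from modal structures on $L$ onto the maps $r:L\to L$ that preserve directed joins and all meets. Its inverse sends $r$ to the pair consisting of $r^\dagger$ and the left adjoint of $r$. By Lemma 4.2, these maps $r$ are exactly the continuous, infimum-preserving self-maps of $Q(L)^\top$.

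Let $h:L\to M$ be a frame homomorphism between modal compact regular frames. Lemma 5.1, with $\Box=\Diamond=h$, shows that $h$ is left adjoint to $h^\dagger$. Applying $\dagger$, and then taking left adjoints, gives
$$h\Box_L=\Box_Mh\iff r_Lh^\dagger=h^\dagger r_M\iff h\Diamond_L=\Diamond_Mh.$$
Under Lemma 4.2, $h^\dagger$ is $Q(h)$ extended by $\top\mapsto\top$. Theorems A and B complete the proof. ∎

## 6. The limit of the duality

### Prespatiality cannot be dropped

**Proposition 6.1.** *Let $\mathcal C$ be a full subcategory of frames. Suppose each $L\in\mathcal C$ is given a set $S(L)$ of proper filters separating its elements, and that these sets are stable under preimages along morphisms of $\mathcal C$. If $L\in\mathcal C$ is a quotient of some $K\in\mathcal C$ with $S(K)\subseteq Q(K)$, then $S(L)\subseteq Q(L)$. In particular, $L$ is prespatial.*

*Proof.* Let $h:K\to L$ be onto, with right adjoint $h_*$, so that $hh_*=\mathrm{id}$. Let $F\in S(L)$, and let $D$ be directed with $\bigvee D\in F$. The directed join $\bigvee h_*[D]$ lies in the Scott-open filter $h^{-1}[F]$. Hence $d=hh_*(d)\in F$ for some $d\in D$. ∎

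Every frame is a quotient of its frame of ideals, which is algebraic and hence prespatial. So any such representation that agrees with $Q$ on frames of ideals covers only prespatial frames.

### A frame that encodes a choice problem

A relation $R$ on a nonempty set $A$ is *serial* if each $x$ has some $y$ with $xRy$. DMC says that for every serial relation there is a sequence of nonempty finite sets $A_n\subseteq A$ such that
$$\forall x\in A_n\ \exists y\in A_{n+1}\ \ xRy.\tag{6}$$
DC says that the $A_n$ can be taken to be singletons.

**Proposition 6.2.** *For every serial relation $R$ on a nonempty set $A$, there is a nontrivial supercontinuous frame $L_R$ with the following properties.*

1. *If $L_R$ has a proper Scott-open filter, there is a sequence of nonempty finite sets satisfying (6).*
2. *If $L_R$ has a completely prime filter, there is a sequence of singletons satisfying (6).*

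*Proof.* We label the dyadic rationals by finite $R$-chains, so that approaching a real number from below forces longer and longer initial segments of the labels to be fixed. The resulting order resembles the recursive diamond graphs of metric geometry. Step 2 is the standard construction of Raney [R]; see also [V].

**Step 1: an interpolative order.** Let $T_n$ be the set of sequences $(x_1,\dots,x_n)$ with $x_iRx_{i+1}$ for $i<n$. Write $t|n$ for the initial segment of $t$ of length $n$. Call two sequences *comparable* if one extends the other. By seriality and finite induction, each member of any $T_k$ is comparable with some member of each $T_n$.

Let $\mathbb D$ be the set of dyadic rationals in $(0,1)$. Let $d(q)$ be the least $n$ with $2^nq\in\mathbb Z$. For $q<r$ in $\mathbb D$, put
$$m(q,r)=\min\{d(s):s\in\mathbb D,\ q\le s\le r\}.$$
Then $m(q,r)\le\min\{d(q),d(r)\}$, and
$$m(q,s)=\min\{m(q,r),m(r,s)\}\qquad(q<r<s).\tag{7}$$

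Let $P=\{(q,t):q\in\mathbb D,\ t\in T_{d(q)}\}$, and define
$$(q,t)\lhd(r,u)\iff q<r\ \text{ and }\ t|m(q,r)=u|m(q,r).$$
In particular, $(q,t)\lhd(r,u)$ whenever $q<r$ and $t,u$ are comparable. By (7), $\lhd$ is transitive.

It is also interpolative. Let $(q,t)\lhd(s,v)$, and put $r=(q+s)/2$.

* If $m(q,s)=m(r,s)$, take $u\in T_{d(r)}$ comparable with $t$. Then $t,u,v$ agree up to length $m(r,s)$.
* Otherwise $m(q,s)=m(q,r)$. Take $u\in T_{d(r)}$ comparable with $v$. Then $t,u,v$ agree up to length $m(q,r)$.

In both cases $(q,t)\lhd(r,u)\lhd(s,v)$.

**Step 2: the frame.** For $K\subseteq P$, put $K^+=\{y:\exists x\in K,\ x\lhd y\}$. This operation preserves unions, and $K^{++}=K^+$ by Step 1. Let
$$L_R=\{U\subseteq P:U^+=U\},$$
ordered by inclusion. Joins are unions, and $U\wedge V=(U\cap V)^+\subseteq U\cap V$. Since $(-)^+$ preserves unions, $L_R$ is a frame.

Let $x\in U\in L_R$. Any cover of $U$ has a member containing $x$, and that member includes $\{x\}^+$. So $\{x\}^+\lll U$. Since $U=\bigcup_{x\in U}\{x\}^+$, the frame is supercontinuous.

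For real $\alpha\in[0,1]$, put $H_\alpha=\{(q,t)\in P:q>\alpha\}$. Clearly $H_\alpha^+\subseteq H_\alpha$. Given $(r,u)\in H_\alpha$, take a dyadic $q\in(\alpha,r)$ and $t\in T_{d(q)}$ comparable with $u$. Then $(q,t)\lhd(r,u)$. So $H_\alpha\in L_R$. In particular, the top element of $L_R$ is $H_0=P\ne\emptyset$.

**Step 3: locating a filter.** Let $F$ be a proper Scott-open filter of $L_R$, and put
$$\rho=\sup\{\alpha:H_\alpha\in F\}.$$
Then $H_\alpha\in F$ for all $\alpha<\rho$. Also $H_\rho\notin F$. Indeed, $H_1=\emptyset$, and if $\rho<1$ then $H_\rho$ is the directed union of the sets $H_\beta\notin F$ with $\beta>\rho$. Since $H_0\in F$, we have $\rho>0$.

**Step 4: extracting finite sets.** Fix $n$. Call $B\subseteq T_n$ *large* if there is $U\in F$ such that, for every $(r,u)\in U$ with $r<\rho$, the sequence $u$ has length at least $n$ and $u|n\in B$. We establish three facts.

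*Large sets are closed under binary intersection.* If $U$ and $V$ are witnesses, use $U\wedge V\subseteq U\cap V$.

*The empty set is not large.* A witness $U$ would contain only pairs with first coordinate $\ge\rho$. Then $U=U^+\subseteq H_\rho$, contradicting $H_\rho\notin F$.

*Some finite set is large.* Let $\alpha$ be the largest multiple of $2^{-n}$ strictly below $\rho$. Every dyadic $s\in(\alpha,\rho)$ has $d(s)>n$. The set $H_\alpha\in F$ is the directed union of the sets $K^+$ with $K\subseteq H_\alpha$ finite. So $K^+\in F$ for one such $K$. Put
$$B=\{t|n:(q,t)\in K,\ q<\rho\}.$$
Suppose $(r,u)\in K^+$ and $r<\rho$. Then $(q,t)\lhd(r,u)$ for some $(q,t)\in K$. Since $\alpha<q<r<\rho$, we have $m(q,r)>n$. Hence $u|n=t|n\in B$, and $B$ is large.

By these three facts, $T_n$ has a *least* large subset $S_n$, which is finite and nonempty. As $S_n$ is uniquely determined, the sequence $(S_n)$ exists without choice.

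The set $\{t|n:t\in S_{n+1}\}$ is large, with the same witness as $S_{n+1}$. It therefore contains $S_n$. Thus every member of $S_n$ has an extension in $S_{n+1}$. Let $A_n$ be the set of last entries of members of $S_{n+1}$. These sets satisfy (6), proving part 1.

If $F$ is completely prime, then $K$ can be taken to be a singleton, because $H_\alpha=\bigcup_{x\in H_\alpha}\{x\}^+$. Then every $S_n$, and hence every $A_n$, is a singleton. This proves part 2. ∎

### Proof of Theorem D

**Part 1.** (a)⇒(b). Let $c\ll a$. On $A=\{x:c\ll x\le a\}$, put $xRy$ iff $y\ll x$. This relation is serial by interpolation. Take finite sets $A_n$ as in (6), and define
$$a_0=a,\qquad a_{n+1}=\bigvee\{y\in A_{n+1}:y\ll a_n\}.$$
By induction, using (6), each $a_n$ lies above a member of $A_n$. Hence $c\le a_n$. The joins are finite, so $a_{n+1}\ll a_n$. Therefore $F=\bigcup_n{\uparrow}a_n$ is a Scott-open filter with $a\in F\subseteq{\uparrow}c$.

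(b)⇒(c). If $a\nleq b$, apply (δ) to some $c\ll a$ with $c\nleq b$.

(c)⇒(d). This follows from Theorem A.

(d)⇒(e). Supercontinuous frames are continuous. If $Q(L)=\emptyset$, then $Q$ sends the homomorphism from $L$ onto the one-element frame to a homeomorphism. So $L$ is trivial.

(e)⇒(a). This is Proposition 6.2(1).

**Part 2.** If every supercontinuous frame is spatial, each $L_R$ has a completely prime filter. So DC holds by Proposition 6.2(2).

Conversely, assume DC, and let $a\nleq b$ in a supercontinuous frame. Take $c\lll a$ with $c\nleq b$. Interpolation and DC give elements $a_n\le a$ with $c\lll a_{n+1}\lll a_n$. The filter $\bigcup_n{\uparrow}a_n$ is completely prime, contains $a$, and omits $b$.

**Part 3.** The Hofmann–Lawson theorem implies that every continuous frame is spatial. Spatiality of continuous frames implies DC, by part 2. It also implies BPI: the ideal frame of a nontrivial Boolean algebra is continuous, and a completely prime filter $F$ of it gives the ultrafilter $\{b:{\downarrow}b\in F\}$.

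Finally, assume BPI and DC, and let $L$ be a continuous frame. By part 1 and (F4), $L$ is spatial. So $L\cong\Omega Z$, where $Z$ is the sober space of completely prime filters of $L$, with open sets $O_a=\{z:a\in z\}$.

Let $z\in O_a$. Choose $c\ll a$ with $c\in z$, and take $F$ as in (δ). Put $K=\{y\in Z:F\subseteq y\}$. By (F4), $K\subseteq O_x$ iff $x\in F$. Since $F$ is Scott-open, $K$ is compact. Also $z\in O_c\subseteq K\subseteq O_a$. So $Z$ is locally compact. ∎

**Corollary 6.3.** *If ZF is consistent, then so is ZF + BPI + "some nontrivial supercontinuous frame has no proper Scott-open filter". In particular, BPI does not imply the Hofmann–Lawson theorem.*

*Proof.* In Cohen's first model, BPI holds [HaL], while DC fails because there is an infinite Dedekind-finite set. If DMC held there, Theorem D(1) and (F4) would make every continuous frame spatial, and D(2) would give DC. So DMC fails there, and Theorem D(1) supplies the frame. ∎
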